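\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\inv}{^{-1}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\Vspin}{V_{\mathrm{Spin}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}

\title{The Landau-Ginzburg model of the Lagrangian Grassmannian, band matrices and pure spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

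\maketitle

\section{Introduction}

Rietsch \cite{Rie} attached to every complete homogeneous space a Landau-Ginzburg model. It is a regular function $\F_h$ on an open Richardson variety $\RR$ of the Langlands dual group, and its Jacobi ring is Peterson's presentation of the quantum cohomology. For Grassmannians of type $A$, Marsh and Rietsch \cite{MR} rewrote this function in Pl\"ucker coordinates. For the Lagrangian Grassmannian $\LG(m)$, Pech and Rietsch \cite{PR} defined a rational function $W_t$ in the spinor coordinates $p_\lambda$ of a maximal orthogonal Grassmannian $\check X$. Their main theorem says that $W_t$ pulls back to $\F_h$. We give a short proof of this theorem.

The argument can be seen in full for $m=3$, where
\[
W_t=\frac{p_{1}}{p_\emptyset}
+\frac{p_2p_3-p_\emptyset p_{32}}{p_1p_3-p_\emptyset p_{31}}
+\frac{p_{31}p_{32}-p_3p_{321}}{p_{21}p_{32}-p_2p_{321}}
+e^t\,\frac{p_{21}}{p_{321}} .
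\]
A point of $\RR$ is represented by a group element $g$ which has two triangular factorisations. Together they force the first three columns of $g\inv$, reversed and rescaled, to form a band matrix
\[
\begin{pmatrix}
1&0&0\\
-a_1&1&0\\
*&-a_2&1\\
*&*&*\\
c_1&*&*\\
0&c_2&*\\
0&0&c_3
\end{pmatrix},
\qquad c_1c_2c_3\neq0,
\]
in which $a_1$ and $a_2$ are summands of $\F_h$. The minors on rows $1,6,7$ and on rows $2,6,7$ are triangular, with ratio $-a_1$. Likewise the minors on rows $1,2,7$ and on rows $1,3,7$ have ratio $-a_2$. Up to sign, these four minors are the four quadrics in $W_t$, by a classical identity for pure spinors. The first and last terms of $W_t$ are computed directly.

We know of two earlier proofs. The one in \cite{PR} factorises a generic unipotent element along a reduced word, and shows by a case analysis that a certain minor of it vanishes. It then computes the projection $\Sym^2\Vspin\to\bigwedge^{m+1}\C^{2m+1}$ on the quadrics by passing through the Clifford algebra, and obtains the $e^t$-term from reduced subwords. Spacek and Wang \cite{SW} prove a more general theorem, for all cominuscule spaces. They restrict to a torus, organise the cancellations among Pl\"ucker monomials by moving boxes in minuscule posets, and compare the result with the Laurent polynomial of Spacek \cite{Spa}.

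The plan of going through minors and the Clifford algebra is taken from \cite{PR}. The spinor identity (Lemma~\ref{l:cartan}) is a form of Cartan's relation between pure spinors and Pl\"ucker coordinates \cite{Car}; see Balogh, Harnad and Hurtubise \cite{BHH} for a modern account. We include its proof. The simplification has two sources. First, the band matrix and the $e^t$-term are read off from $g$ itself, at every point of $\RR$, so that no torus or reduced word is needed. Second, each quadric comes from a single ordered product of $m$ vectors in the Clifford algebra, so that there is no projection to compute and nothing to cancel.

The theorem is stated in Section~\ref{s:Wt} and proved in Sections~\ref{s:minors} and~\ref{s:clifford}. Two signs in \cite{PR} need care, one unspecified and one misprinted; see Remarks~\ref{r:rep} and~\ref{r:sign}. In Section~\ref{s:iso}, which is not needed for the theorem, the same band matrix shows that the domains of the two models are isomorphic. This was left open in \cite{PR} and proved in \cite{SW}.

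\section{Background}

\subsection{Notation}

The Lagrangian Grassmannian is homogeneous for a group of type $C_m$, so its mirror is built from $G=\Spin_{2m+1}(\C)$, of type $B_m$. We fix Chevalley generators $e_i,f_i$, for $1\le i\le m$, and the corresponding Borel subgroups $B_\pm=TU_\pm$. Let $e_i^*\colon U_+\to\C$ and $f_i^*\colon U_-\to\C$ be the homomorphisms with
\[
e_i^*(\exp(ae_j))=f_i^*(\exp(af_j))=a\,\delta_{ij}.
\]
Let $P\supset B_+$ be the maximal parabolic subgroup of the $m$-th node. We write $w_0$ and $w_P$ for the longest elements of the Weyl groups of $G$ and $P$, and $\dot w_0,\dot w_P$ for representatives in $G$. The choice of $\dot w_0$ plays no role, and $\dot w_P$ is specified in \eqref{e:wP}. Throughout, $t\in\C$ is arbitrary and $h=t\omega_m^\vee$.

\subsection{The Lie-theoretic model}

We use the formulation of \cite[\S2.3]{PR}. Put
\[
\RR=(B_+\dot w_PB_-\cap B_-\dot w_0B_-)/B_-,
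\qquad
Z_h=B_-\dot w_0\cap U_+e^h\dot w_PU_- .
\]
The map $\Psi_R\colon Z_h\to\RR$, $g\mapsto gB_-$, is an isomorphism \cite{Rie} (see also \cite[\S3]{Spa}). Rietsch's superpotential is defined through it by
\begin{equation}\label{e:F}
\F_h(gB_-)=\sum_{i=1}^m e_i^*(u_1)+\sum_{i=1}^m f_i^*(\bar u_2),
\qquad g=u_1e^h\dot w_P\bar u_2\in Z_h,
\end{equation}
where $u_1\in U_+$ and $\bar u_2\in U_-$. The factorisation of $g$ is not unique. Our proof applies to any factorisation, so it also shows that \eqref{e:F} is well defined.

\section{The Lagrangian Grassmannian and its two superpotentials}

\subsection{Conventions for the spin group}\label{s:conv}

The bases below are those of \cite[\S3.1]{PR}. Let $V=\C^{2m+1}$, with basis $v_1,\dots,v_{2m+1}$ and the symmetric form for which the dual basis is
\[
v_i^*=(-1)^{m+1-i}v_{2m+2-i}.
\]
Thus $\langle y,v_i^*\rangle$ is the $i$-th coordinate of $y\in V$. We write $g(y)$ for the action of $g\in G$ on $V$. The generators act by $f_i=e_i^T$ and
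\[
e_i=E_{i,i+1}+E_{2m+1-i,2m+2-i}\quad(i<m),\qquad
e_m=\sqrt2\,(E_{m,m+1}+E_{m+1,m+2}).
\]
So $B_+$ is upper triangular, $B_-$ is lower triangular and $\dot w_0$ is antidiagonal. The group $P$ is the stabiliser of $V_+=\spn(v_1,\dots,v_m)$. For $k\le m$ we have $e^h(v_k)=e^tv_k$ and $e^h(v_k^*)=e^{-t}v_k^*$. We let $\dot w_P$ be either of the two elements of $G$ with
\begin{equation}\label{e:wP}
\dot w_P(v_k)=-v_{m+1-k},\quad \dot w_P(v_k^*)=-v_{m+1-k}^*\quad(k\le m),\quad
\dot w_P(v_{m+1})=v_{m+1}.
\end{equation}

\begin{remark}\label{r:rep}
No representative of $w_P$ is singled out in \cite{PR}, but one has to be chosen. Formula \eqref{e:F} is independent of the factorisation only if $\dot w_P\inv e_i\dot w_P=f_{m-i}$ for $i<m$. This forces \eqref{e:wP}, up to the centre of $G$ and a translation of $t$. Our normalisation agrees with that of \cite[\S3]{Spa}, which uses $u_1\inv$ in \eqref{e:F} together with the representative $\bar w_P$ built from the elements $\exp(-e_i)\exp(f_i)\exp(-e_i)$. Indeed $\dot w_P=\delta\bar w_P$, where $\delta\in T$ acts by $v_j\mapsto(-1)^{m+1-j}v_j$. The map $g\mapsto\delta\inv g$ takes one convention to the other and does not change $Pg$.
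\end{remark}

The Clifford algebra $\Cl(V)$ has the relations $yy'+y'y=\langle y,y'\rangle$. It acts on $\Vspin=\bigwedge^\bullet V_+$ as follows. For $k\le m$, the vector $v_k$ acts by exterior multiplication and $v_k^*$ acts by contraction, while $v_{m+1}$ acts on $\bigwedge^dV_+$ by the scalar $(-1)^d/\sqrt2$. The group $G$ lies in $\Cl(V)$, and we have $g(y)=gyg\inv$ and
\[
e_i=v_iv_{i+1}^*,\quad f_i=v_{i+1}v_i^*\quad(i<m),\qquad
e_m=\sqrt2\,v_mv_{m+1},\quad f_m=\sqrt2\,v_{m+1}v_m^* .
\]

For $I=\{i_1<\dots<i_d\}\subset\{1,\dots,m\}$ put $w_I=v_{i_1}\wedge\dots\wedge v_{i_d}$. A strict partition $\lambda$ with parts at most $m$ corresponds to the set $I(\lambda)$ of the numbers $m+1-\lambda_j$, and we write $w_\lambda=w_{I(\lambda)}$. The partition corresponding to the complementary set is $\PD(\lambda)$, and $|\lambda|$ is the number of boxes of $\lambda$.

In this basis $e_i$, for $i<m$, replaces the index $i+1$ by $i$, and $e_m$ inserts the index $m$. Each does so with coefficient $+1$, and gives zero when the move is impossible. So $e_i$ adds a box, and $f_i$ reverses the move. The vector $w_\emptyset$ has lowest weight and $v_1\wedge\dots\wedge v_m$ has highest weight.

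Let $w_\emptyset^*$ be the linear form giving the coefficient of $w_\emptyset$. Its kernel is $V_+\cdot\Vspin$, so $P$ preserves it up to scalars. The functions
\[
p_\lambda(g)=w_\emptyset^*(g\,w_\lambda)
\]
are therefore homogeneous coordinates on $\check X=P\backslash G$.

\subsection{The function $W_t$}\label{s:Wt}

For $0\le l\le m$ let $\rho_l=(l,l-1,\dots,1)$ and $\mu_l=(m,m-1,\dots,m+1-l)$. For $1\le l<m$ let $\rho_{l,+}$ be $\rho_l$ with one more box in its first row. Given $J\subset\{1,\dots,l\}$, remove from $\rho_l$ the rows numbered by $J$ and attach them below $\mu_l$. Call the results $\rho_l^J$ and $\mu_l^J$. The same operation on $\rho_{l,+}$ and $\mu_l$ gives $\rho_{l,+}^J$ and $\mu_{l,+}^J$. We set $w_\nu=0$ and $p_\nu=0$ when $\nu$ is not a strict partition. Let
\begin{equation}\label{e:s}
s(J)=|\rho_l|-|\rho_l^J|=\sum_{j\in J}(l+1-j),
\end{equation}
and define
\[
\D_l=\sum_{J}(-1)^{s(J)}p_{\rho_l^J}\,p_{\mu_l^J},
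\qquad
\N_l=\sum_{J}(-1)^{s(J)}p_{\rho_{l,+}^J}\,p_{\mu_{l,+}^J}.
\]
Note that $\D_0=p_\emptyset^2$ and $\D_m=p_{\rho_m}^2$. The superpotential of Pech and Rietsch is
\begin{equation}\label{e:Wt}
W_t=\frac{p_{(1)}}{p_\emptyset}+\sum_{l=1}^{m-1}\frac{\N_l}{\D_l}+e^t\,\frac{p_{\rho_{m-1}}}{p_{\rho_m}} .
\end{equation}
It is regular on $\check X^\circ=\{\D_0\D_1\cdots\D_m\ne0\}\subset\check X$.

\begin{remark}\label{r:sign}
In \cite[\S3.2]{PR} the exponent $s(J)$ is printed as $\sum_{j\in J}j$. For odd $l$ this has the same parity as \eqref{e:s}. For even $l$ it is a misprint. The formula for $\LG(3)$ in the introduction of \cite{PR} has the signs \eqref{e:s}, and the proof there uses $|\rho_l^J|=|\rho_l|-s(J)$. The signs in \cite{SW} also agree with \eqref{e:s}. The correction is necessary: for $m=3$ the two readings give the same function only if $p_{31}p_2-p_3p_{21}$ vanishes on $\check X$, and it does not, since $\check X$ is a smooth quadric in $\mathbb P^7$.
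\end{remark}

Let $\Psi_L\colon Z_h\to\check X$ be the map $g\mapsto Pg$, and let $\Psi=\Psi_L\circ\Psi_R\inv$.

\begin{theorem}[Pech and Rietsch]\label{t:main}
For every $t\in\C$ and $h=t\omega_m^\vee$, the map $\Psi$ sends $\RR$ into $\check X^\circ$, and $\Psi^*W_t=\F_h$. More precisely, if $g=u_1e^h\dot w_P\bar u_2\in Z_h$, then
\begin{align}
\frac{p_{(1)}(g)}{p_\emptyset(g)}&=f_m^*(\bar u_2),\label{e:first}\\
\frac{\N_l(g)}{\D_l(g)}&=e_l^*(u_1)+f_{m-l}^*(\bar u_2)\qquad(1\le l<m),\label{e:middle}\\
e^t\,\frac{p_{\rho_{m-1}}(g)}{p_{\rho_m}(g)}&=e_m^*(u_1).\label{e:last}
\end{align}
\end{theorem}

We first write the right side of \eqref{e:middle} as a ratio of minors, and then identify these minors with $\N_l$ and $\D_l$.

\subsection{Minors of a band matrix}\label{s:minors}

\begin{defn}
For $g\in G$ let $M(g)$ be the $(2m+1)\times m$ matrix with columns $g\inv(v_1),\dots,g\inv(v_m)$. For $0\le i\le m$ let $\Delta_i(g)$ be its minor on the first $i$ and the last $m-i$ rows. For $1\le i<m$ let $\Delta_i^+(g)$ be the same minor with row $i$ replaced by row $i+1$.
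\end{defn}

\begin{prop}\label{p:band}
Let $g=u_1e^h\dot w_P\bar u_2\in Z_h$. Then $\Delta_i(g)\ne0$ for $0\le i\le m$, and
\[
-\frac{\Delta_i^+(g)}{\Delta_i(g)}=e_{m-i}^*(u_1)+f_i^*(\bar u_2)\qquad(1\le i<m).
\]
\end{prop}

\begin{proof}
Call the right side $a_i$. Reversing and rescaling the columns multiplies all maximal minors by the same nonzero constant, so we may use the columns
\[
z_k=-e^t\,g\inv(v_{m+1-k}),\qquad 1\le k\le m .
\]
By \eqref{e:wP}, the operator $-e^t\dot w_P\inv e^{-h}$ simply reverses the basis of $V_+$. Since $u_1$ is upper unitriangular and $\bar u_2$ is lower unitriangular, we get for $k<m$
\[
z_k=\bar u_2\inv\bigl(v_k-e_{m-k}^*(u_1)\,v_{k+1}+\cdots\bigr)=v_k-a_kv_{k+1}+\cdots,
\]
where the dots stand for multiples of later basis vectors. In the same way $z_m=v_m+\cdots$. On the other hand $g\inv\in\dot w_0\inv B_-$, so the last nonzero coordinate of $g\inv(v_j)$ is in position $2m+2-j$. Hence
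\begin{equation}\label{e:band}
z_k\in v_k+\spn(v_{k+1},\dots,v_{m+1+k}),
\end{equation}
and the coefficient $c_k$ of $v_{m+1+k}$ in $z_k$ is nonzero.

The columns $z_1,\dots,z_i$ vanish in the last $m-i$ rows, so both minors are block triangular. They share the lower right block, which is upper triangular with diagonal $c_{i+1},\dots,c_m$. The upper left block is lower triangular, with diagonal $1,\dots,1$ for $\Delta_i$ and $1,\dots,1,-a_i$ for $\Delta_i^+$.
\end{proof}

\subsection{Minors and spinor coordinates}\label{s:clifford}

\begin{prop}\label{p:quadrics}
For $0\le l\le m$ there is a sign $\epsilon_l$ such that, as functions on $G$,
\[
\D_l=\epsilon_l\,\Delta_{m-l},\qquad\text{and}\qquad
\N_l=-\epsilon_l\,\Delta_{m-l}^+\quad\text{if }1\le l<m .
\]
\end{prop}

This is a special case of the following version of Cartan's identity.

\begin{lemma}\label{l:cartan}
For $g\in G$ and $y_1,\dots,y_m\in V$,
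\begin{equation}\label{e:cartan}
\det\bigl(\langle g\inv(v_a),y_b\rangle\bigr)_{a,b=1}^m
=\sum_\lambda(-1)^{|\lambda|}\,p_\lambda(g)\;w_\emptyset^*\bigl(g\,y_m\cdots y_1\,w_{\PD(\lambda)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
A vector $y$ acts on $\Vspin$ as the contraction $\sum_{a\le m}\langle v_a,y\rangle v_a^*$, plus terms which do not lower the degree. To go from degree $m$ to degree $0$ in $m$ steps we must contract at every step. Therefore
\[
\det\bigl(\langle v_a,y_b\rangle\bigr)=w_\emptyset^*(y_m\cdots y_1\,w_{\rho_m}).
\]
Replacing each $y_b$ by $g(y_b)=gy_bg\inv$ shows that the left side of \eqref{e:cartan} equals $w_\emptyset^*(g\,y_m\cdots y_1\,g\inv w_{\rho_m})$.

It remains to expand $g\inv w_{\rho_m}$. Consider the bilinear form given by $\beta(w_\lambda,w_\nu)=(-1)^{|\lambda|}\delta_{\nu,\PD(\lambda)}$. If $e_i$ or $f_i$ takes $w_\lambda$ to $w_{\lambda'}$, then it takes $w_{\PD(\lambda')}$ to $w_{\PD(\lambda)}$, and $|\lambda'|=|\lambda|\pm1$. So the generators are skew for $\beta$, and $\beta$ is $G$-invariant. Thus $\beta(w_\lambda,g\inv w_{\rho_m})=\beta(gw_\lambda,w_{\rho_m})=p_\lambda(g)$, which means that
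\[
g\inv w_{\rho_m}=\sum_\lambda(-1)^{|\lambda|}p_\lambda(g)\,w_{\PD(\lambda)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:quadrics}]
Put $i=m-l$ and apply the lemma to
\[
(y_1,\dots,y_m)=(v_1^*,\dots,v_i^*,\,v_l,\dots,v_1).
\]
Since $v_b=\pm v_{2m+2-b}^*$, the left side of \eqref{e:cartan} is $\eta\,\Delta_i(g)$, for a sign $\eta$ which depends only on $l$ and $m$. On the right, $v_i^*\cdots v_1^*$ kills $w_{\PD(\lambda)}$ unless $I(\lambda)$ is contained in $\{i+1,\dots,m\}=I(\rho_l)$, that is, unless $\lambda=\rho_l^J$ for some $J$. In that case let $K=I(\rho_l)\setminus I(\lambda)$ be the set of indices of the removed rows. Then $I(\PD(\lambda))=\{1,\dots,i\}\sqcup K$, and
\[
v_1\cdots v_l\;v_i^*\cdots v_1^*\;w_{\PD(\lambda)}=v_1\wedge\dots\wedge v_l\wedge w_K=w_{\mu_l^J}.
\]
As $|\lambda|=|\rho_l|-s(J)$, the right side of \eqref{e:cartan} is $(-1)^{|\rho_l|}\D_l(g)$.

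Now let $1\le l<m$ and replace $y_i=v_i^*$ by $v_{i+1}^*$. The left side becomes $\eta\,\Delta_i^+(g)$. The surviving $\lambda$ are those with $I(\lambda)\subset\{i,i+2,\dots,m\}=I(\rho_{l,+})$, so $\lambda=\rho_{l,+}^J$. Put $K=I(\rho_{l,+})\setminus I(\lambda)$. Let $\chi=1$ if $1\in J$, or equivalently if $i\in K$, and let $\chi=0$ otherwise. The contraction $v_{i+1}^*$ has to pass over $v_i$ exactly when $\chi=1$, so
\[
v_1\cdots v_l\;v_{i+1}^*v_{i-1}^*\cdots v_1^*\;w_{\PD(\lambda)}=(-1)^\chi\,w_{\mu_{l,+}^J}.
\]
As $|\lambda|=|\rho_l|+1-s(J)-\chi$, the right side of \eqref{e:cartan} is $-(-1)^{|\rho_l|}\N_l(g)$. We may therefore take $\epsilon_l=(-1)^{|\rho_l|}\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Propositions~\ref{p:band} and~\ref{p:quadrics} show that none of $\D_0,\dots,\D_m$ vanishes at $g$, so $Pg\in\check X^\circ$. They also give \eqref{e:middle}.

For \eqref{e:first}, note that $Pg=P\bar u_2$ and $p_\emptyset(\bar u_2)=1$, while $p_{(1)}(\bar u_2)=f_m^*(\bar u_2)$ because $f_mw_{(1)}=w_\emptyset$.

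For \eqref{e:last}, the condition $g\in B_-\dot w_0$ gives $g\,w_{\rho_m}=p_{\rho_m}(g)\,w_\emptyset$. Since $w_{\rho_{m-1}}=v_1^*\,w_{\rho_m}$, it follows that
\[
p_{\rho_{m-1}}(g)=w_\emptyset^*\bigl(g(v_1^*)\,g\,w_{\rho_m}\bigr)
=p_{\rho_m}(g)\,\frac{\langle g(v_1^*),v_{m+1}\rangle}{\sqrt2}.
\]
The vector $v_1^*=\pm v_{2m+1}$ is fixed by $\bar u_2$, and $\dot w_P(v_1^*)=-v_m^*=v_{m+2}$. So $g(v_1^*)=e^{-t}u_1(v_{m+2})$, whose coefficient of $v_{m+1}$ is $\sqrt2\,e^{-t}e_m^*(u_1)$. This proves \eqref{e:last}.

The sum of \eqref{e:first}, \eqref{e:middle} and \eqref{e:last} is $W_t(Pg)=\F_h(gB_-)$.
\end{proof}

\section{The domains of the two models}\label{s:iso}

The following statement is Claim~1 of \cite{PR}. Spacek and Wang \cite{SW} prove it by comparing coordinate rings. Here the inverse map is obtained by rebuilding the band matrix.

\begin{prop}
The map $\Psi\colon\RR\to\check X^\circ$ is an isomorphism.
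\end{prop}

\begin{proof}
We construct a regular inverse $\sigma$ of $\Psi_L\colon Z_h\to\check X^\circ$. Let $x=P\gamma\in\check X^\circ$. The isotropic subspace $E=\gamma\inv(V_+)$ depends only on $x$, and determines it. By Proposition~\ref{p:quadrics}, all the minors $\Delta_k(\gamma)$ are nonzero. So for each $k$ the first $k$ and the last $m-k$ coordinates of $V$ form a basis of $E^*$. Hence, for $1\le k\le m$, there is a unique $z_k\in E$ of the form \eqref{e:band}, and it depends regularly on $x$. These vectors form a basis of $E$. Since $\Delta_0(\gamma)\neq0$, the coefficient of $v_{m+1+k}$ in $z_k$ is nonzero for every $k$.

View $G/B_+$ as the variety of complete isotropic flags in $V$. The first $m$ rows of the matrix $(z_1|\cdots|z_m)$ are lower unitriangular, so the flag spanned by the $z_k$ lies in the open cell $U_-B_+/B_+\cong U_-$. There is thus a unique $\bar u\in U_-$ with $\bar u\inv(v_k)=z_k$ for all $k\le m$, and it is regular in $x$.

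Put $n=e^h\dot w_P\bar u$. For $j\le m$, the vector $n\inv(v_j)=-e^{-t}z_{m+1-j}$ has its last nonzero coordinate in position $2m+2-j$. So the flag $n\inv B_+$ is opposite to the standard one, and $n$ lies in $B_+\dot w_0B_+=U_+B_-\dot w_0$. Therefore there is a unique $u\in U_+$ with $un\in B_-\dot w_0$, again regular in $x$. We set $\sigma(x)=un\in Z_h$. Then $P\sigma(x)=P\bar u=x$, because $\bar u\inv(V_+)=E$.

Conversely, let $g=u_1e^h\dot w_P\bar u_2\in Z_h$ and $x=Pg$. Moving the Levi component of $u_1$ across $e^h\dot w_P$ into $\bar u_2$, we may assume that $u_1$ lies in the unipotent radical of $P$, which fixes $V_+$ pointwise. The vectors \eqref{e:band} in the proof of Proposition~\ref{p:band} are then $z_k=\bar u_2\inv(v_k)$. The three uniqueness statements above give $\bar u=\bar u_2$ and $u=u_1$, so $\sigma(Pg)=g$.
\end{proof}

\end{document}
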